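\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}[\C^2]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lon}{\mathrm{lg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Normal closures of plane automorphisms]
{Normal closures of plane polynomial automorphisms: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of polynomial automorphisms of $\C^2$ with Jacobian
determinant $1$. Furter and Lamy showed that the normal closure of an element
$f\neq\id$ is all of $G$ when $f$ has length at most $8$, and is a proper
subgroup when $f$ is generic of even length at least $14$. We give short
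proofs of both theorems, under the original hypotheses. Our method also shows
that the normal closure is proper for a generic element of length $12$, a case
which they left open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Aut$ be the group of polynomial automorphisms of the complex plane and
$G$ the kernel of the Jacobian determinant. We write $A$ for the affine group,
$E$ for the group of triangular maps $(\alpha x+P(y),\beta y+\gamma)$, and
$B=A\cap E$. By the theorem of Jung and van der Kulk \cite{Ju,vdK},
$$\Aut=A*_BE.$$
Hence (see \cite[I.1.3]{Se}) an automorphism $f$ is conjugate either to an
element of $A\cup E$ or to a product
\begin{equation}\label{eq:f}
a_1g_1\cdots a_lg_l,\qquad a_i\in A\setminus B,\quad
g_i=(\alpha_ix+P_i(y),\beta_iy+\gamma_i)\in E\setminus B.
\end{equation}
Its \textbf{geometric length} $\lon(f)$ is $0$ in the first case and $2l$ in
the second. It never exceeds the number of affine and triangular factors
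needed to write $f$.

Danilov \cite{Da} discovered that $G$ is not simple. Furter and Lamy \cite{FL}
then studied how long an element must be for its normal closure to be proper.
To state their results, we write $P\equiv Q$ when $\deg(P-Q)\le1$, and we call
any polynomial $\alpha P(\beta y+\gamma)$ with $\alpha\beta\ne0$ a
\textbf{copy} of $P$. A polynomial $P$ of degree $d\ge5$ is \textbf{general} if
$$\deg\bigl(P(y)-\alpha P(\beta y+\gamma)\bigr)\le d-4
\ \Longrightarrow\ (\alpha,\beta,\gamma)=(1,1,0).$$
The family $P_1,\dots,P_l$ is \textbf{independent} if copies of
$P_i,P_j,P_k$ can have a sum $\equiv0$ only when $i=j=k$. Condition $(C2)$ on
$f$ requires the polynomials in \eqref{eq:f} to be general and independent.

Our purpose is to give simpler proofs of the two main theorems of \cite{FL},
in their strongest form \cite[\S2 and \S4.2]{FL}.

\begin{thm}\label{thm1}
Let $f\in G\setminus\{\id\}$ with $\lon(f)\le8$. Then the normal closure of $f$
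in $G$ is $G$.
\end{thm}

\begin{thm}\label{thm2}
Let $f\in G$ with $\lon(f)\ge14$. Assume that $f$ satisfies $(C2)$, or that
$f$ is generic. Then the normal closure of $f$ in $\Aut$ meets $A$ and $E$
trivially. In particular, it is different from $G$.
\end{thm}

The word \emph{generic} means that $(P_1,\dots,P_l)$ lies outside a
hypersurface of $\prod_i\C[y]_{\le d_i}$, where the $d_i$ are any integers
$\ge D$. One can take $D=8$ in Theorem \ref{thm2}, and $D=16$ in the following
complement, which appears to be new. The question was raised in
\cite[\S5.1]{FL}.

\begin{thm}\label{thm3}
The conclusion of Theorem \ref{thm2} holds for a generic $f\in G$ with
$\lon(f)=12$.
\end{thm}

The nonsimplicity of $G$ is now also a consequence of general theorems on
groups acting on trees and hyperbolic spaces \cite{CL,DGO,MO}; see \cite{LL}
for an exposition. These theorems concern a sufficiently high power of an
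element and do not give Theorem \ref{thm2}, for which we know of no earlier
proof except the original one. That proof bounds the intersections of two and
of three axes in the Bass--Serre tree, builds a Lyndon--Schupp diagram by
successive identifications, translates between the tree and the diagram, and
estimates the curvature of interior and boundary regions.

We keep from \cite{FL} the principle of applying Euler's formula to a minimal
planar object, together with the insight that overlaps have length at most $4$
and that long overlaps avoid triple points. The simplification has two
sources. First, we write $f$ with triangular letters which are involutions, so
that $f$ and $f^{-1}$ need not be treated separately. Second, we use pictures
whose edges are labeled by elements of $B$. Their faces are then relations in
$A$ or in $E$, and no tree is needed. The study of axes and tripods is replaced
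by one computation on two adjacent bigons (Lemma \ref{lem:key}), and the final
count has no boundary case. Pictures and their construction by transversality
are classical: they are due to Rourke \cite{Ro} and, in the relative setting,
to Short (see \cite{HS}).

Theorem \ref{thm1} is proved in \cite{FL} by a descent on length and degree.
Furter and Poloni \cite[Th. 4.11]{FP} deduced it from their study of the
subgroup generated by $E$ and $f$. We observe instead that killing $f$ makes a
certain solvable subgroup perfect. This imitates the usual proof that the
three-generator analogue of Higman's group \cite{Hi} is trivial.

Section \ref{sec:prelim} contains the normal form and a few formulas.
Theorem \ref{thm1} is proved in section \ref{sec:thm1}, and Theorem \ref{thm2}
in sections \ref{sec:pictures} and \ref{sec:thm2}. Section \ref{sec:12}, which
is not needed for these two theorems, deals with length $12$. The dimension
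counts showing that our hypotheses are generic are in the annex.

\section{Swaps and involutions}\label{sec:prelim}

\subsection{Some formulas}

A \textbf{swap} is an affine automorphism of the form
$(\beta y+\gamma,\alpha x+\delta)$. The inverse of a swap is a swap, and no
swap belongs to $B$. We set
$$t_c=(x,y+c),\qquad V=\{t_c;\ c\in\C\},\qquad U=\{(x+c,y);\ c\in\C\},$$
and $\Delta_cP(y)=P(y+c)-P(y)$. The group $U$ is normal in $E$, and
$s^{-1}Us=V$ for every swap $s$.

Let $b=(\alpha x+\beta y+\gamma,\lambda y+\mu)\in B$, let $s,s'$ be swaps, and
let $e$ be the involution $(P(y)-x,y)$. Direct computation gives
\begin{gather}
sbs'\in B\iff\beta=0,\label{eq:sbs}\\
ebe=\bigl(\alpha x+P(\lambda y+\mu)-\alpha P(y)-\beta y-\gamma,\
\lambda y+\mu\bigr),\label{eq:ebe}\\
et_ce=(x+\Delta_cP(y),\ y+c).\label{eq:ete}
\end{gather}
Call $P$ the \textbf{polynomial part} of $(\alpha x+P(y),\beta y+\gamma)$. The
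polynomial part of a product in $E$ is a sum of copies of the polynomial parts
of the factors, with one copy for each factor.

\subsection{A normal form}

The next lemma is a variant of the normal form of Friedland and Milnor
\cite{FM}.

\begin{lem}\label{lem:normal}
The product \eqref{eq:f} is conjugate to $s_1e_1\cdots s_le_l$, where each
$s_i$ is a swap, $e_i=(Q_i(y)-x,y)$, and $Q_i\equiv$ a copy of $P_i$.
\end{lem}

\begin{proof}
Put $\sigma=(y,x)$. The Bruhat decomposition gives $A\setminus B=B\sigma B$,
so \eqref{eq:f} is conjugate to $\sigma g_1'\cdots\sigma g_l'$ with
$g_i'\in Bg_iB$. If $g_i'=(\alpha x+Q(y),\beta y+\gamma)$, then $Q\equiv$ a
copy of $P_i$, and
$\sigma g_i'=(\beta y+\gamma,-\alpha x)\circ(-Q(y)/\alpha-x,\,y)$.
\end{proof}

Say that $P$ is \textbf{rigid} if $\deg P\ge5$ and
$\alpha P(\beta y+\gamma)\equiv P(y)$ forces $(\alpha,\beta,\gamma)=(1,1,0)$.
General polynomials are rigid, and we will use nothing more about them.
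Neither rigidity nor independence is affected when the $P_i$ are replaced by
the $Q_i$. Since our theorems are invariant under conjugation in $\Aut$, we
assume from now on that, whenever $\lon(f)>0$,
$$f=s_1e_1\cdots s_le_l,\qquad e_i=(P_i(y)-x,y),$$
the indices of these letters being read modulo $l$.

\section{The proof of Theorem \ref{thm1}}\label{sec:thm1}

As in \cite{FL}, we use commutators with a translation:
\begin{equation}\label{eq:comm}
g=(x+R(y),y+c)\quad\Longrightarrow\quad
g^{-1}t_1^{-1}g\,t_1=(x+\Delta_1R(y),y).
\end{equation}

\begin{lem}\label{lem:elliptic}
A normal subgroup $N$ of $G$ which contains some $g\ne\id$ with $\lon(g)=0$ is
equal to $G$.
\end{lem}

\begin{proof}
Affine maps are triangularizable, so after conjugating $N$ in $\Aut$ we may
assume $g=(\alpha x+R(y),\alpha^{-1}y+c)$. Then $N$ contains a nontrivial
translation. Indeed, if $\alpha\ne1$, take the commutator of $g$ with
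$(x+1,y)$. If $\alpha=1$ and $g$ is not already a translation, apply
\eqref{eq:comm} $\deg R$ times.

Conjugating by $\mathrm{SL}(2,\C)$ we get all translations, and then, by
\eqref{eq:comm}, all maps $(x+Q(y),y)$. The conjugates of the $(x+cy,y)$ in
$\mathrm{SL}(2,\C)$ generate that group, so $N$ contains $A\cap G$ and
$E\cap G$. These two groups generate $G$, since the maps $(\lambda x,y)$
normalize both and generate $\Aut$ together with them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $N$ be the normal closure of $f$ in $G$. By Lemma \ref{lem:elliptic} we
may assume $\lon(f)=2l$ with $1\le l\le4$. Put $w_0=\id$ and
$w_i=w_{i-1}s_ie_i$, and consider the following subgroups of $G$:
$$U_i=w_iUw_i^{-1}\quad(i\ge0),\qquad
H_i=\langle U_{i-1},U_{i+1}\rangle\quad(i\ge1).$$
Conjugation by $w_i^{-1}$ sends $U_{i-1},U_i,U_{i+1}$ to $e_iVe_i,\,U,\,V$.
With primes denoting derived subgroups, we deduce that
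$$[U_i,U_{i+1}]=1,\qquad H_i''=1,\qquad U_i\subseteq H_i'.$$
The first relation is clear. The second holds because, by \eqref{eq:ete},
$e_iVe_i$ and $V$ lie in the metabelian group of maps $(x+R(y),y+c)$. For the
third, let $py^d$ be the leading term of $P_i$. Applying \eqref{eq:comm}
$d-1\geq 1$ times to $e_it_ce_i$ gives $(x+d!\,pc,y)$, and $c$ is arbitrary.

Denote images in $G/N$ by bars. Since $w_{i+l}=fw_i$, we have
$\bar U_{i+l}=\bar U_i$. If $l=3$, then
$\bar H_1=\langle\bar U_3,\bar U_2\rangle$ is abelian, so $\bar U_1=1$.
Otherwise $l$ divides $4$, so $\bar H_1=\bar H_3$ and $\bar H_2=\bar H_4$.
It follows that
$$\bar H_2=\langle\bar U_1,\bar U_3\rangle\subseteq\bar H_1',\qquad
\bar H_1=\langle\bar U_2,\bar U_4\rangle\subseteq\bar H_2'.$$
Thus $\bar H_1\subseteq\bar H_1''=1$, and again $\bar U_1=1$. In both cases
$U_1\subseteq N$, and Lemma \ref{lem:elliptic} gives $N=G$.
\end{proof}

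\section{Pictures}\label{sec:pictures}

\subsection{Definition}

Consider a nonempty finite connected plane graph, with loops and multiple edges
allowed. We draw its vertices as disjoint closed disks and its edges as
disjoint arcs ending on their boundary circles. The ends of the edges cut
these circles into \textbf{corners}. The boundary of each face is a closed
path made alternately of corners and edges, and the bounded faces are open
disks.

Suppose that each directed corner and each directed edge is labeled by an
automorphism, a change of direction inverting the label. The label of a path
is the product of the labels along it.

\begin{defi}
Such a labeled graph is a \textbf{picture} for $f$ if the following hold.
\begin{enumerate}
\item[(P1)] The labels of the edges belong to $B$. The corners of each vertex
spell the cyclic word $s_1e_1\cdots s_le_l$, clockwise or counterclockwise
depending on the vertex.
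\item[(P2)] The corners of a face all carry swaps (an \textbf{$A$-face}), or
all carry letters $e_i$ (an \textbf{$E$-face}).
\item[(P3)] The boundary of each bounded face has label $\id$.
\item[(P4)] No mirror has label $\id$. Here a \textbf{mirror} is an edge whose
two ends occupy the same one of the $2l$ positions between consecutive letters
of the cyclic word.
\end{enumerate}
\end{defi}

A corner carrying the letter $e_i$ is said to have \textbf{color} $i\in\Z/l\Z$.
Its label is $e_i$ in both directions.

\subsection{Construction of a picture}

\begin{prop}\label{prop:picture}
If the normal closure of $f$ in $\Aut$ contains an element $g\ne\id$ of
$A\cup E$, then there exists a picture for $f$.
\end{prop}

\begin{proof}
For $K=A,B,E$, let $X_K$ be the $2$-complex with one vertex $o$ associated
with the presentation of $K$ by its multiplication table. Thus $X_B$ is a
subcomplex of both $X_A$ and $X_E$. Set
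$$X=(X_A\times\{-1\})\ \cup\ (X_B\times[-1,1])\ \cup\ (X_E\times\{1\}),$$
with base point $(o,0)$, and let $h\colon X\to[-1,1]$ be the second
coordinate. By van Kampen's theorem, $\pi_1(X)=A*_BE=\Aut$. Represent $s_i$
(resp. $e_i$) by the loop which goes straight down to $X_A$ (resp. up to
$X_E$), follows the edge $s_i$ (resp. $e_i$), and comes straight back.
Concatenating these loops, we get a loop $\varphi$ representing $f$. It meets
the level $h=0$ exactly $2l$ times, crossing it each time at the base point.

Write $g$ as a product of $n\ge1$ conjugates of $f^{\pm1}$, with $n$ minimal.
Let $S$ be a closed disk with $n$ holes. The product gives a map
$u\colon S\to X$ which runs along $\varphi$, in one sense or the other, on the
boundary of each hole, and which sends the outer boundary to the loop $g$ at
level $\pm1$. By transversality, we can perturb the second coordinate of $u$ on
the set $|h\circ u|<1/2$, without changing it on $\partial S$, so that
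$h\circ u$ is smooth near its zero set and has $0$ as a regular value. The zero
set then consists of finitely many disjoint circles, which we ignore, and arcs,
whose ends are the $2ln$ crossing points.

The holes and the arcs form a plane graph. Each corner and each arc is sent by
$u$ to a based loop, and we label it by the class of this loop. Choose an
innermost connected component $\Gamma$, that is, one whose bounded faces
contain no other component. We check that $\Gamma$ is a picture.

The arcs are sent into $X_B\times\{0\}$, whence (P1). The sign of $h\circ u$
is constant along each side of an arc, whence (P2). A bounded face of $\Gamma$
is a disk contained in $S$, whence (P3).

Finally, suppose that a mirror has label $\id$. By (P2), the corners $e_i$ at
its two ends lie on the same side of it. So it joins a clockwise vertex to a
counterclockwise one, and these two vertices are distinct. Read
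counterclockwise from the ends of the mirror, they spell mutually inverse
words. A simple closed curve closely surrounding the two vertices and the
mirror therefore has null-homotopic image in $X$. We can redefine $u$ on the
whole disk bounded by this curve, which removes two holes. Then $g$ is a
product of $n-2$ conjugates of $f^{\pm1}$, a contradiction.
\end{proof}

\subsection{Small faces}

In this subsection we consider a picture for $f$, assuming that $l\ge3$ and
that the $P_i$ are rigid and independent. The label of a corner is never in
$B$, so by (P3) a bounded face has at least two corners. A bounded face with
two or three corners is a \textbf{bigon} or a \textbf{triangle}. All other
faces, including the unbounded one, are \textbf{large}.

\begin{lem}\label{lem:color}
If the corners of a bounded $E$-face have colors $i_1,\dots,i_k$, then some
copies of $P_{i_1},\dots,P_{i_k}$ have a sum $\equiv0$. In particular, an
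$E$-face which is not large has only one color.
\end{lem}

\begin{proof}
Take polynomial parts in (P3). The second assertion is the independence of the
$P_i$ (for a bigon, first write one of the two copies as the sum of its halves).
\end{proof}

\begin{lem}\label{lem:key}
Let $F_0,F_1,F_2,F_3$ be the faces, of types $A,E,A,E$, at four consecutive
corners of a vertex, taken in either direction. Assume that $F_1$ and $F_2$
are bigons, and let $\eps_k$ be the edge separating the corners of $F_{k-1}$
and $F_k$. Then:
\begin{enumerate}
\item $F_0$ is not a triangle;
\item if the corners of $F_3$ at the two ends of $\eps_3$ have the same color,
then the label of $\eps_3$ is $t_c$ for some $c\ne0$;
\item $F_3$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
Direct the edges $\eps_k$ away from the given vertex, and let $b_k$ be their
labels. Both corners of $F_1$ have the same color $i$, so the situation is as
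follows, with $s,s'$ swaps:
$$\xymatrix@C=14mm@R=10mm{
{}\ar@{-}[r]\ar@{}[dr]|{F_0} & \bullet\ar@{-}[r]^{e_i}\ar@{}[dr]|{F_1}
& \bullet\ar[r]^{s'}\ar@{}[dr]|{F_2} & \bullet\ar@{-}[r]\ar@{}[dr]|{F_3} & {}\\
{}\ar@{-}[r] & \bullet\ar@{-}[r]_{e_i}\ar[u]^{b_1}
& \bullet\ar[r]_{s}\ar[u]^{b_2} & \bullet\ar@{-}[r]\ar[u]^{b_3} & {}
}$$
By (P3), $e_ib_2e_i=b_1\in B$. Formula \eqref{eq:ebe} and the rigidity of
$P_i$ give $b_2=(x+\beta y+\gamma,y)$. Next $s^{-1}b_2s'=b_3\in B$, so
$\beta=0$ by \eqref{eq:sbs}. Hence $b_1,b_2\in U$.

(1) By \eqref{eq:sbs}, the path formed by $\eps_1$ and the two adjacent
corners of $F_0$ has its label in $B$. If $F_0$ were a triangle, the label of
its third corner would be in $B$ as well, which is absurd.

(2) Let $j$ be the common color. At both ends of $\eps_2$, going from $F_1$ to
$F_3$, we meet a corner of color $i$, a swap, and a corner of color $j$. As
$i+1\ne i-1$ in $\Z/l\Z$, this determines the position in the cyclic word. So
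$\eps_2$ is a mirror and $s=s'$. By (P4) we have $b_2\ne\id$, and
$b_3=s^{-1}b_2s$ is a nontrivial element of $V$.

(3) Otherwise $F_3$ has a single color $j$, and $b_3=t_c$ with $c\neq0$ by (2).
According to (P3), $e_jt_ce_j$ belongs to $B$ or to $Be_jB$, so its degree is
$1$ or $\deg P_j$. But by \eqref{eq:ete} its degree is $\deg P_j-1>1$.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec:thm2}

\subsection{Weights}

Give each corner of a bounded face with $k$ corners the \textbf{weight}
$\frac12-\frac1k$, and each corner of the unbounded face the weight $\frac12$.
So a corner weighs $0$ in a bigon, $\frac16$ in a triangle, and at least
$\frac14$ in a large face.

\begin{lem}\label{lem:euler}
The total weight of a picture with $n$ vertices is $n-1$.
\end{lem}

\begin{proof}
There are $2ln$ corners and $ln$ edges, hence $ln-n+1$ bounded faces by
Euler's formula. The total weight is $ln-(ln-n+1)$.
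\end{proof}

\subsection{The count at a vertex}

Let $f$ be as in Theorem \ref{thm2}. Then $l\ge7$, and the $P_i$ are rigid and
independent (in the generic case, by Proposition \ref{prop:generic}). In view
of Proposition \ref{prop:picture}, we have to show that there is no picture
for $f$. By Lemma \ref{lem:euler}, it is enough to prove that the corners at
any vertex of a picture would weigh at least $1$ in total.

By Lemma \ref{lem:key}(3), some corners at this vertex do not belong to
bigons. Let $m$ be their number. They divide the $2l$ ends of edges at the
vertex into $m$ bundles of consecutive ends. Call a bundle \textbf{wide} if it
has at least three ends.

\emph{A wide bundle has at most four ends, and lies between two corners of
large faces.} Indeed, it encloses two adjacent bigons $F_1,F_2$ as in Lemma
\ref{lem:key}. Then $F_3$ is large, and $F_0$ is large or a bigon. In the
latter case the lemma, applied in the opposite direction to $F_1,F_0$, shows
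that the face after $F_0$ is large.

If there are $w\le m$ wide bundles, we get $14\le2l\le2m+2w$. This leaves
three cases.
\begin{itemize}
\item If $m\ge6$, the weight is at least $6\cdot\frac16=1$.
\item If $m=5$, then $w\ge2$. At least three corners belong to large faces,
and the weight is at least $\frac34+\frac26>1$.
\item If $m=4$, then $w\ge3$. All four corners belong to large faces, and the
weight is at least $4\cdot\frac14=1$.
\end{itemize}
This proves Theorem \ref{thm2}.\qed

\section{The case of length 12}\label{sec:12}

Say that the $P_i$ are \textbf{strongly independent} if, for all $j$ and all
$c\ne0$, neither $P_j$ nor $\Delta_cP_j$ is $\equiv$ a sum of at most four
copies of members of the family with indices different from $j$. This implies
independence, and it is not affected by Lemma \ref{lem:normal}.

Let $l=6$, let the $P_i$ be rigid and strongly independent, and suppose that
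there is a picture for $f$. By Propositions \ref{prop:picture} and
\ref{prop:generic}, Theorem \ref{thm3} will follow once we reach a
contradiction. Lemma \ref{lem:color} now gives:
\begin{itemize}
\item[$(*)$] No color occurs exactly once in a bounded $E$-face with at most
five corners.
\end{itemize}

Call an edge \textbf{heavy} if it is the edge $\eps_3$ of a configuration as
in Lemma \ref{lem:key}, and give it the color $i$ of the bigon $F_1$. The
corners of $F_3$ at its ends have colors in $\{i-1,i+1\}$. If both edges at a
corner of color $j$ are heavy, then one has color $j-1$ and the other $j+1$.

\begin{lem}\label{lem:heavy}
A bounded $E$-face with $k\ge3$ corners has at most $2k-6$ heavy edges.
\end{lem}

\begin{proof}
For $k=3$ this is Lemma \ref{lem:key}(3), and for $k\ge6$ it is trivial.

Suppose that $k=5$ and that all edges are heavy. Their colors have the same
parity. They form a closed walk of length $5$ on the $3$-cycle whose vertices
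are the residues of that parity modulo $6$, a corner of color $j$ being a step
between $j-1$ and $j+1$. A closed walk of odd length uses all three sides of
the cycle. As $5<6$, it uses one of them exactly once, contrary to $(*)$.

Suppose that $k=4$ and that three heavy edges join corners of successive
colors $j_1,j_2,j_3,j_4$. If $j_1$ and $j_3$ both differed from $j_2$, they
would be $j_2-2$ and $j_2+2$ in some order. Three distinct colors would then
occur, contrary to $(*)$. So some heavy edge joins two corners of the same
color $j$. By Lemma \ref{lem:key}(2) and \eqref{eq:ete}, this edge and these
corners contribute a copy of some $\Delta_cP_j$, $c\ne0$, to the polynomial
part of the relation (P3). By strong independence one of the other two corners
has color $j$, and by $(*)$ both have.

Now Lemma \ref{lem:key}(2) and (P3) give $e_jt_ae_jt_be_jt_ce_j\in B$ for some
nonzero $a,b,c\in\C$. The polynomial part of this product is
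$\Delta_cP_j(y)+\Delta_aP_j(y+b+c)$. It has degree $\deg P_j-1$ if $a+c\ne0$,
and it equals $-\Delta_b\Delta_cP_j$ if $a+c=0$. In both cases its degree is
at least $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $n$ be the number of vertices of the picture, and put one token on each of
the $6n$ corners of $E$-faces. Each bigon of type $E$ sends one of its two
tokens across each of its two edges. A token which enters a bigon of type $A$
goes on across the other edge of that bigon. This edge is heavy, and the token
stops in a large $E$-face.

Now bigons hold no token. A bounded $A$-face with $k\ge3$ corners holds at
most $k\le3k-6$ tokens. A bounded $E$-face with $k\ge3$ corners holds at most
$k+(2k-6)=3k-6$, by Lemma \ref{lem:heavy}. The unbounded face holds at most
two per corner. In every case, the number of tokens in a face is at most six
times the total weight of its corners. Lemma \ref{lem:euler} gives
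$6n\le6(n-1)$, which is absurd.
\end{proof}

The case of length $10$ is not settled by these arguments.

\section*{Annex: genericness of the hypotheses}

The following dimension count is of the same kind as those in the annex of
\cite{FL}.

\begin{prop}\label{prop:generic}
Let $(P_1,\dots,P_l)$ be a generic element of $\prod_i\C[y]_{\le d_i}$. If all
$d_i\ge8$, the $P_i$ are rigid and independent. If all $d_i\ge16$, they are
also strongly independent.
\end{prop}

\begin{proof}
Let $P$ have degree $d\ge5$. Translate the variable so that the coefficient of
$y^{d-1}$ vanishes. For $P$ in a nonempty Zariski open set, the coefficients
of $y^{d-2}$ and $y^{d-3}$ are then nonzero. In that case
$\alpha P(\beta y+\gamma)\equiv P(y)$ gives first $\gamma=0$, and then
$\alpha\beta^{d-2}=\alpha\beta^{d-3}=1$. So $P$ is rigid.

In a relation violating independence, some index $j$ occurs exactly once. So
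$P_j$ is the sum of two copies of other members of the family and of a
polynomial of degree $\le1$. Once the other members are fixed, such $P_j$
depend on at most $3+3+2=8$ parameters. Similarly, if strong independence
fails at the index $j$, then $P_j$ depends on at most $4\cdot3+2+2=16$
parameters. The last two are $c$ and the constant term of $P_j$, which
together with $\Delta_cP_j$ determine $P_j$. Since
$\dim\C[y]_{\le d_j}=d_j+1$, the families to be excluded lie in finitely many
constructible sets of positive codimension, hence in a hypersurface.
\end{proof}

\end{document}
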